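\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\env}{\phi^{\dagger}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotic inference for the renewal ETAS model and the limit set by the unobserved past}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article establishes the large-sample theory of likelihood inference for the spatiotemporal renewal Epidemic-Type Aftershock Sequence (RETAS) model. For a catalog observed from its start, the maximum likelihood estimator is consistent, asymptotically normal and efficient, the inverse Hessian estimates its variance, and the likelihood ratio test of Poisson main-shocks has a chi-squared limit. This holds for gamma and Weibull renewals, for every Omori exponent $p>1$, and for productivities of infinite variance. We then consider a window of length $T$ on a stationary process whose past is unobserved. Let $\delta$ be the productivity exponent and $\gamma$ the Gutenberg--Richter rate. A simple correction to the likelihood gives the same limit theory when $p>1/2+\delta/\gamma$. Below this threshold we prove that no estimator of the main-shock rate is uniformly root-$T$ consistent, even in the classical temporal ETAS model with all other parameters known. The optimal rate there is $T^{-(p-\delta/\gamma)+o(1)}$, and the corrected estimator attains it. The aftershock parameters remain estimable at the root-$T$ rate for every $p>1$.
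\end{abstract}

\section{Introduction}
The Epidemic-Type Aftershock Sequence (ETAS) model of \cite{Ogata1988,Ogata1998} explains an earthquake catalog by Poisson main-shocks and the cascades of aftershocks that they trigger. \cite{Wheatley2016}, \cite{Chen2018} and \cite{Kolev2018} let the main-shocks form a renewal process instead, and \cite{Stindl2021} developed the spatiotemporal version, the RETAS model. They computed its likelihood exactly and concluded that the main-shocks of several regions are more clustered than a Poisson process. Their confidence intervals and model comparisons presuppose that the maximum likelihood estimator (MLE) is consistent and asymptotically normal, with variance given by the inverse Hessian. They supported these properties by simulation.

To our knowledge, no proof has been given for any self-exciting model with unlabeled renewal main-shocks. The theory of \cite{Ogata1978}, \cite{Rathbun1996} and \cite{Clinet2017} rests on regularity and ergodicity conditions on the intensity given the observed history. Such results have been obtained for marked Hawkes processes with generalized exponential kernels \citep{Clinet2020}, for non-exponential kernels with a nonstationary baseline \citep{Kwan2024}, and for kernels of compact support \citep{Davis2026}. With renewal immigration, limit theorems are known for the event counts \citep{Hernandez2023}. The RETAS intensity, however, involves a filter for the time of the last main-shock. The hidden state is unbounded, and its hazard can vanish or blow up, so the standard theory of hidden Markov models \citep{Bickel1998} does not apply. In addition, fitted Omori exponents are close to one, and the number of aftershocks of an earthquake can have infinite variance.

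A second problem is that real catalogs do not start from rest. Earthquakes before time zero still trigger aftershocks at time $t$, at a rate of order $t^{1-p}$. Finite windows are known empirically to distort estimates and standard errors \citep{Wang2010,Harte2013,Filimonov2013}. This raises the question of whether a better estimator can always remove the damage. Lower bounds for long-memory Hawkes processes were recently obtained by \cite{Herrera2026a,Herrera2026b}. They concern the branching ratio, either with a nonparametric kernel or in a nearly critical limit, and do not address a fixed subcritical parametric model.

In this work we treat both problems. Theorem~\ref{th:mle} gives the likelihood theory of the RETAS model, with identifiability and nonsingularity of the information proved from the model. Theorems~\ref{th:past} and~\ref{th:lower} show that the effect of the unobserved past changes at
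\[
p=\tfrac12+\delta/\gamma .
\]
Above this threshold the past can be replaced by its mean without changing the limit law. Below it, a few very large earthquakes that occurred long before the catalog began can imitate a change in the main-shock rate much larger than $T^{-1/2}$.

The proofs use several established ideas. We control the likelihood ratio field in the manner of \cite{Ibragimov1981}, and pass from complete to incomplete data as in \cite{LeCam1988}. The forgetting argument combines the splitting of \cite{Nummelin1978} with two replicas, a device used for disordered polymer models by \cite{Giacomin2006}. The lower bound uses the Poisson embedding of \cite{Bremaud1996}. The main new ingredients are test statistics whose null mean does not depend on the hidden state, and a multiscale coupling of two stationary catalogs.

Section~\ref{sec:model} describes the model. Section~\ref{sec:mle} treats the MLE, and Section~\ref{sec:past} treats catalogs with an unobserved past. The lower bound is proved in Section~\ref{sec:lower}, and Section~\ref{sec:disc} discusses the scope of the results.

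\section{The RETAS model and its likelihood}\label{sec:model}
Let $\cS\subset\mathbb R^2$ be compact with positive area. Let $\nu$ be a known probability density on $\cS$, bounded away from zero and infinity. An earthquake has time $\tau_i$, location $s_i\in\cS$, and magnitude $m_i\ge0$ measured from the catalog threshold. The gaps between main-shocks are i.i.d.\ with a gamma or Weibull density $w$ of shape $\alpha$ and scale $\beta$, survival function $\bar W$ and mean $1/\mu$. Main-shock locations are i.i.d.\ with density $\nu$, and all magnitudes are i.i.d.\ with density $J(m)=\gamma e^{-\gamma m}$. An earthquake $(\tau,y,m)$ triggers aftershocks at $(t,x)\in(\tau,\infty)\times\cS$ at rate $\kappa(m)g(t-\tau)f(x-y)$, where
\[
\kappa(m)=Ae^{\delta m},\qquad g(t)=\frac{p-1}{c}\Big(1+\frac tc\Big)^{-p},\qquad \bar G(t)=\int_t^\infty g=\Big(1+\frac tc\Big)^{1-p},
\]
and $f$ is the $N(0,\mathrm{diag}(\sigma_1^2,\sigma_2^2))$ density. We also allow the \emph{temporal model}, in which $\cS$ is a single point of unit mass and $\nu=f=1$. The case $\alpha=1$ is the ETAS model.

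The productivity $\kappa(m)$ has a Pareto law with index $\gamma/\delta$ and mean $n=A\gamma/(\gamma-\delta)$. We use the parameter $\theta=(\eta,\vartheta)$, with $\eta=(\alpha,\beta)$ and $\vartheta=(p,c,\sigma_1,\sigma_2,n,\delta,\gamma)$. It ranges over a compact box $\Theta$ on which all coordinates are positive, $p>1$, $n<1$ and $\delta<\gamma$. The true value $\theta_0$ is an interior point. All results remain valid if some coordinates are fixed at their true values.

Let $\P^*_\theta$ be the stationary law, obtained by attaching independent aftershock clusters to a stationary renewal process on $\mathbb R$. Write $\mathsf Fu(x)=\int_\cS f(x-y)u(y)\,\rmd y$. Under $\P^*_\theta$ the earthquakes before time zero trigger aftershocks at rate
\[
h(t,x)=\sum_{\tau_i\le0}\kappa(m_i)g(t-\tau_i)f(x-s_i),\qquad t>0,
\]
whose mean is
\begin{equation}\label{eq:hbar}
\bar h_\theta(t,x)=\bar G(t)H_\theta(x),\qquad H_\theta=\mu\sum_{j\ge1}(n\mathsf F)^j\nu .
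\end{equation}
The function $H_\theta$ is bounded away from zero and has bounded $\theta$-derivatives of all orders.

Let $\P_\theta$ be the law of the process in which the renewal clock starts at zero and aftershocks occur at rate
\[
\phi_\theta(t,x)=b_\theta(t,x)+\sum_{0<\tau_i<t}\kappa(m_i)g(t-\tau_i)f(x-s_i).
\]
We consider two choices of the input $b_\theta$. The choice $b_\theta=0$ is the model of \cite{Stindl2021}. The choice $b_\theta=\bar h_\theta$ gives what we call the \emph{corrected} likelihood. In both cases the likelihood of the catalog on $(0,T]$ is
\begin{equation}\label{eq:lik}
L_T(\theta)=e^{-\int_0^T\int_\cS\phi_\theta}\prod_iJ(m_i)\sum_{\mathcal I}w_{\mathcal I}\prod_{i\in\mathcal I}\nu(s_i)\prod_{i\notin\mathcal I}\phi_\theta(\tau_i,s_i).
\end{equation}
The sum is over the possible sets $\mathcal I$ of main-shocks. The weight $w_{\mathcal I}$ is the product of $w$ over the successive gaps, starting from time zero, times $\bar W$ at the final censored gap. The forward recursion of \cite{Stindl2021} evaluates this sum for either input. We write $\ell_T=\log L_T$ and $\P_0=\P_{\theta_0}$, and use $\partial$ for derivatives in $\theta$. The letter $C$ denotes a positive constant, independent of $T$, that may change from line to line.

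Fix $p_1\in(1,\min_\Theta p)$ and $\delta_1\in(\max_\Theta\delta,\min_\Theta\gamma)$, and define the observable envelope
\[
\env(t)=(1+t)^{1-p_1}+\sum_{0<\tau_i<t}e^{\delta_1m_i}(1+t-\tau_i)^{-p_1}.
\]
Since $n<1$, the expected number of earthquakes in a unit interval is bounded, so $\sup_t\E\env(t)\le C$. Also $\env(t)\le C\env(t')$ for $t\le t'\le t+1$.

The logarithmic derivatives of the $i$th summand of $\phi_\theta$ are $O(v_i)$, where $v_i=1+m_i+\log(1+t-\tau_i)$. The same holds for $b_\theta$ with $v=1+\log(1+t)$. Hence, for a multi-index $j\neq0$, $|\partial^j\log\phi_\theta|$ is at most $C$ times the average of $v^{|j|}$ with weights proportional to the summands. By Jensen's inequality, for every $r\ge1$ and uniformly on $\Theta$,
\begin{equation}\label{eq:env}
\phi_\theta(t,x)\{1+|\partial^j\log\phi_\theta(t,x)|^r\}\le C\env(t).
\end{equation}
If $\tau$ is the last main-shock before $t$, then
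\begin{equation}\label{eq:low}
\phi_\theta(t,x)\ge C^{-1}(1+t-\tau)^{-p}.
\end{equation}
When $b_\theta=\bar h_\theta$, this also holds before the first main-shock, with $\tau=0$.

Let $R_t$ be the wait from $t$ to the next main-shock. We use the elementary fact that $R_t$, the time since the last main-shock, and the number of main-shocks in $(t,t+1]$ have moments of all orders, bounded uniformly in $t$ and $\theta$. For a gap $X$, the variables $\partial^j\log w(X)$ also have moments of all orders, bounded uniformly in $\theta$. Finally, $\cH_t$ is the sigma-field of the catalog on $(0,t]$, and $\cG_t$ contains in addition the labels of these earthquakes and $R_t$.

\section{Maximum Likelihood Estimation}\label{sec:mle}
Let $\hat\theta_T$ be any measurable maximizer of $\ell_T$ over $\Theta$, and put $\Delta_T=T^{-1/2}\partial\ell_T(\theta_0)$.

\begin{theorem}\label{th:mle}
There is a positive definite matrix $I$, the same for both inputs $b_\theta$, such that the following hold under $\P_0$ as $T\to\infty$.
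\begin{itemize}
\item[(a)] $\Delta_T\Rightarrow N(0,I)$, and
\[
\ell_T(\theta_0+u/\sqrt T)-\ell_T(\theta_0)=u^\top\Delta_T-\tfrac12u^\top Iu+o_P(1),
\]
where the remainder and its first two derivatives are $o_P(1)$ uniformly over bounded sets of $u$.
\item[(b)] $\sqrt T(\hat\theta_T-\theta_0)=I^{-1}\Delta_T+o_P(1)\Rightarrow N(0,I^{-1})$, and $-T^{-1}\partial^2\ell_T(\hat\theta_T)\to I$ in probability.
\item[(c)] Suppose that $\Theta$ contains points with $\alpha=1$. Then $2(\max_\Theta\ell_T-\max_{\alpha=1}\ell_T)$ converges in law to $\chi^2_1$ if $\alpha_0=1$, and tends to infinity in probability otherwise.
\end{itemize}
\end{theorem}

Part (a) is local asymptotic normality, so part (b) makes the MLE efficient in the sense of H\'ajek and Le Cam. The proof occupies the rest of this section.

\subsection{Moments of the likelihood derivatives}
Let $B$ consist of $0$, the main-shock times in $(0,T]$, and the first main-shock time after $T$. Let $X_\tau$ be the gap that follows $\tau\in B$. Up to a term free of $\theta$, the log-likelihood of the complete data $\cG_T$ is
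\[
\ell^c_T=\sum_{\tau\in B,\,\tau\le T}\log w(X_\tau)+\sum_{\text{aftershocks}}\log\phi_\theta(\tau_i,s_i)-\int_0^T\!\!\int_\cS\phi_\theta+\sum_i\log J(m_i).
\]
For a constant $K$, let $A_T=\{\int_0^T\env\le KT\}\in\cH_T$.

\begin{lemma}\label{lem:mom}
For each $K$, $j\neq0$ and $r\ge2$, we have $\E_\theta[\one_{A_T}|\partial^j\ell_T(\theta)|^r]\le CT^{r|j|/2}$ for all $\theta\in\Theta$ and $T\ge1$.
\end{lemma}
\begin{proof}
We have $\partial^jL_T/L_T=\E_\theta[\partial^jL^c_T/L^c_T\mid\cH_T]$, where $L_T^c=e^{\ell_T^c}$. The derivatives of $\log L$ and the ratios $\partial^jL/L$ are polynomials in one another, homogeneous in the total order of differentiation. By the inequalities of Jensen and H\"older, it suffices to prove the bound for $\ell^c_T$.

The main-shock terms of $\partial^j\ell^c_T$ are randomly stopped i.i.d.\ sums with all moments, centered when $|j|=1$. Their $L^r$ norms are $O(\sqrt T)$ if $|j|=1$ and $O(T)$ otherwise. The remaining terms equal the compensated sum of $\partial^j\log(\phi_\theta J)$ over aftershocks, plus
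\[
\int_0^T\!\!\int_\cS\int_0^\infty\{\phi_\theta J\,\partial^j\log(\phi_\theta J)-\partial^j(\phi_\theta J)\}\,\rmd m\,\rmd x\,\rmd t.
\]
This integral vanishes if $|j|=1$ and is $O(T)$ on $A_T$ by \eqref{eq:env}. Stop the compensated sum when $\int\env$ reaches $KT$. By \eqref{eq:env} and the Burkholder--Rosenthal inequality, its $L^r$ norm is then $O(\sqrt T)$.
\end{proof}

\subsection{Tests and the rate of convergence}
Call an even integer $k\in[0,T-2]$ \emph{quiet} if $\env(k)\le K$. Let $\Omega_T$ be the event that at least $T/K$ quiet integers have $R_k\le1$. The proportion of even $k$ with $R_k\le1$ converges to a positive constant, and the expected proportion that are not quiet is at most $C/K$. Hence
\begin{equation}\label{eq:good}
\lim_{K\to\infty}\liminf_{T\to\infty}\P_0(A_T\cap\Omega_T)=1.
\end{equation}

\begin{lemma}\label{lem:test}
For each $K$ there is $C$ such that, for all large $T$ and all $\theta\in\Theta$, some $E\in\cH_T$ satisfies
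\[
\P_\theta(E^c)+\P_0(E\cap\Omega_T)\le2\exp(-T|\theta-\theta_0|^2/C).
\]
\end{lemma}
\begin{proof}
Fix a quiet $k$, measure time from $k$, and write $R=R_k$. Let $\phi^\circ_\theta(t,x)$ be the part of the aftershock rate due to $b_\theta$ and to the earthquakes before $k$. Let $\Phi^\circ_\theta(t)$ be its integral over $(0,t]\times\cS$. For $t\le2$, these functions and their $\theta$-derivatives are bounded by a constant depending on $K$. Put
\[
\Psi_\vartheta(m,y,r)=\kappa(m)\{1-\bar G(r)\}\mathsf F1(y)-\log J(m).
\]
With $(t,y,m)$ the first earthquake after $k$, define for $r\in[0,1]$ the bounded statistic
\[
V(r)=\one\{t\le1,\ m\le1,\ \text{no earthquake in }(t,t+r]\}\,e^{\Phi^\circ_\theta(t+r)+\Psi_\vartheta(m,y,r)}.
\]
This first earthquake is either the main-shock at $R$ or an earlier aftershock. So, for any $\theta'$ and any bounded $\chi=\chi(m,y,r)$,
\begin{equation}\label{eq:void}
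\E_{\theta'}[\chi V(r)\mid\cG_k]=\int\Big(\int_0^1\chi\,e^{\Psi_\vartheta-\Psi_{\vartheta'}}\rmd m\Big)e^{\Phi^\circ_\theta(t+r)-\Phi^\circ_{\theta'}(t+r)}\,Q(\rmd t,\rmd y),
\end{equation}
where $Q$ is the measure on $(0,1]\times\cS$ given by
\[
Q(\rmd t,\rmd y)=\bar W_{\eta'}(r)\one\{R\in\rmd t\}\nu(y)\,\rmd y+\one\{R>t+r\}\phi^\circ_{\theta'}(t,y)\,\rmd t\,\rmd y.
\]

\emph{Aftershock parameters.} Regard $\vartheta\mapsto\Psi_\vartheta$ as a map into $L^2([0,1]\times\cS\times[0,1])$ modulo functions that do not depend on $m$. We claim that it is injective and has an injective derivative. The functions $1$, $m$, $e^{\delta m}$, $me^{\delta m}$ and $e^{\delta'm}$, $\delta'\ne\delta$, are linearly independent. This determines $\gamma$, $\delta$ and $Ag(r)\mathsf F1(y)$, and likewise their directional derivatives. The dependence on $r$ then determines $p$ and $c$, because $1$, $\log(1+r/c)$ and $r/(c+r)$ are linearly independent. Finally, $A\mathsf F1$ is real analytic, so its values on $\cS$ determine it on $\mathbb R^2$. Its Fourier transform divided by that of $\one_\cS$ equals $A\exp\{-(\sigma_1^2\xi_1^2+\sigma_2^2\xi_2^2)/2\}$ near $\xi=0$. This determines $A,\sigma_1,\sigma_2$ and their directional derivatives, which proves the claim.

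By compactness the map is bi-Lipschitz. Since $\Psi$ is bounded, it follows that
\[
\int_0^1\!\!\int_\cS\mathrm{Var}_m\big(e^{\Psi_\vartheta-\Psi_{\vartheta_0}}\big)\,\rmd y\,\rmd r\ge C^{-1}|\vartheta-\vartheta_0|^2,
\]
where the variance is for $m$ uniform on $[0,1]$. Let
\begin{equation}\label{eq:X1}
X_1=\int_0^1\chi V(r)\,\rmd r,\qquad \chi=\frac{e^{\Psi_\vartheta-\Psi_{\vartheta_0}}-\int_0^1e^{\Psi_\vartheta-\Psi_{\vartheta_0}}\rmd m}{|\vartheta-\vartheta_0|},
\end{equation}
with $X_1=0$ if $\vartheta=\vartheta_0$. Then $X_1$ is bounded, and \eqref{eq:void} gives
\[
\E_\theta[X_1\mid\cG_k]=0,\qquad\E_0[X_1\mid\cG_k]\ge C^{-1}\one\{R\le1\}|\vartheta-\vartheta_0|.
\]

\emph{Renewal parameters.} Let
\[
V^*(r)=V(r)-\int_0^1\!\!\int_\cS\one\{\text{no earthquake in }(0,t+r]\}\,e^{\Phi^\circ_\theta(t+r)}\phi^\circ_\theta(t,y)\,\rmd y\,\rmd t.
\]
Under $\theta$ the subtracted term cancels the second part of $Q$, so $\E_\theta[V^*(r)\mid\cG_k]=\one\{R\le1\}\bar W_\eta(r)$. Under $\theta_0$ the conditional mean is $\one\{R\le1\}\bar W_{\eta_0}(r)+O(d_k)$, where
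\[
d_k=|\vartheta-\vartheta_0|+(1+k)^{1-p_1}|\theta-\theta_0|.
\]
The last term accounts for the dependence of $b_\theta$ on $\eta$. For both renewal families, $\eta\mapsto\bar W_\eta\in L^1[0,1]$ is injective with injective derivative, and hence bi-Lipschitz. Therefore
\[
X_2=\int_0^1\mathrm{sign}\{\bar W_{\eta_0}(r)-\bar W_\eta(r)\}\{V^*(r)-\bar W_\eta(r)V^*(0)\}\,\rmd r
\]
is bounded and satisfies
\[
\E_\theta[X_2\mid\cG_k]=0,\qquad\E_0[X_2\mid\cG_k]\ge C^{-1}\one\{R\le1\}|\eta-\eta_0|-Cd_k.
\]

Now sum $X_1+\epsilon X_2$ over the quiet integers, with $\epsilon>0$ small in terms of $K$. The summands are bounded and $\cH_{k+2}$-measurable. Under $\theta$ the sum is a martingale. Under $\theta_0$, on $\Omega_T$ and for large $T$, the conditional means add up to at least $T|\theta-\theta_0|/C_1$ for a constant $C_1$. Let $E$ be the event that the sum is at most half this amount. Azuma's inequality gives the result.
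\end{proof}

Let $Z_T(u)=L_T(\theta_0+u/\sqrt T)/L_T(\theta_0)$ on the box $\sqrt T(\Theta-\theta_0)$.

\begin{lemma}\label{lem:dev}
For each $K$ and each multi-index $j$, including $j=0$, there is $C$ such that for all large $T$ and all $r\ge0$,
\[
\E_0\Big[\one_{A_T\cap\Omega_T}\sup_{|u|\ge r}\big|\partial_u^j\sqrt{Z_T(u)}\big|\Big]\le Ce^{-r^2/C}.
\]
\end{lemma}
\begin{proof}
Let $\theta=\theta_0+u/\sqrt T$. Lemma~\ref{lem:test} and the Cauchy--Schwarz inequality give
\[
\E_0[\one_{\Omega_T}\sqrt{Z_T(u)}]\le\P_0(E\cap\Omega_T)^{1/2}+\P_\theta(E^c)^{1/2}\le Ce^{-|u|^2/C}.
\]
Next, $\partial_u^j\sqrt{Z_T}=\sqrt{Z_T}\,q_j$, where $q_j$ is a polynomial in the variables $T^{-|i|/2}\partial^i\ell_T(\theta)$. Two more applications of Cauchy--Schwarz and Lemma~\ref{lem:mom} give
\[
\E_0[\one_{A_T\cap\Omega_T}\sqrt{Z_T}\,|q_j|]\le\big(\E_0[\one_{\Omega_T}\sqrt{Z_T}]\big)^{1/2}\big(\E_\theta[\one_{A_T}q_j^4]\big)^{1/4}\le Ce^{-|u|^2/C}.
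\]
Tile the domain with boxes whose sides lie between 1 and 2. On each box, the supremum of a smooth function is at most $C$ times the sum of the $L^1$ norms of its derivatives up to order $\dim\Theta$. Summing over the boxes that meet $\{|u|\ge r\}$ completes the proof.
\end{proof}

In particular,
\begin{equation}\label{eq:rate}
\P_0\big(A_T\cap\Omega_T\cap\{\sqrt T|\hat\theta_T-\theta_0|\ge r\}\big)\le Ce^{-r^2/C}.
\end{equation}

\subsection{Revealing the hidden state}
For the rest of this section, everything is evaluated at $\theta_0$. Let $U=\partial\ell^c_T$, so that $\sqrt T\Delta_T=\E[U\mid\cH_T]$. For an integer $M\ge1$, let $\cH^+$ be generated by $\cH_T$ and the waits $R_{jM}$, $0\le jM\le T$. Each revealed wait changes the score by a bounded amount in mean square.

\begin{lemma}\label{lem:reveal}
$\E\big|\E[U\mid\cH^+]-\E[U\mid\cH_T]\big|^2\le C(1+T/M)$, with $C$ independent of $M$.
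\end{lemma}
\begin{proof}
Up to an $\cH_T$-measurable term,
\[
U=U(B)=\sum_{\tau\in B,\,\tau\le T}\xi(\tau),\qquad\xi(\tau)=\partial\log w(X_\tau)-\partial\log\phi(\tau,s_\tau).
\]
Here $s_\tau$ is the location of the main-shock, and the last term is omitted if $\tau=0$ or $\phi=0$. By \eqref{eq:env} and \eqref{eq:low}, for $\tau\in[k,k+1)$ with preceding gap $X$ we have $|\partial\log\phi(\tau,s_\tau)|^{16}\le C\env(k+1)(1+X)^p$. The renewal moment bounds and H\"older's inequality then give
\begin{equation}\label{eq:xi}
\E\Big(\sum_{\tau\in B\cap[k,k+1),\,\tau\le T}|\xi(\tau)|\Big)^4\le C.
\end{equation}

Let $\cH^{(j)}$ be generated by $\cH_T$ and $R_0,\dots,R_{jM}$, with $\cH^{(-1)}=\cH_T$. The increments $Y_j=\E[U\mid\cH^{(j)}]-\E[U\mid\cH^{(j-1)}]$ are orthogonal, so it suffices to prove that $\E|Y_j|^2\le C$. Let $B'$ be a conditionally independent copy of $B$ given $\cH^{(j-1)}$. Then
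\begin{equation}\label{eq:replica}
\E|Y_j|^2=\E[Y_j^\top\{U(B)-U(B')\}].
\end{equation}
Each of $B$ and $B'$ has the original joint law with the catalog. In particular, each is unconditionally a renewal process.

\emph{Cuts.} Fix a large $D$. Call $B$ \emph{regular} at $t$ if its nearest points on either side of $t$ both lie at distances in $[1/D,D]$. Draw independent checkpoints $t_i$, uniform on the middle halves of the cells $[4iD,4(i+1)D]$. Suppose that $t_i<T$ and both replicas are regular at $t_i$, with covering gaps of lengths $x$ and $x'$. Then declare $t_i$ a \emph{cut} with probability $w_*^2/\{w(x)w(x')\}$, where $w_*=\min_{[2/D,2D]}w$, independently for each $i$. This probability is bounded below by a positive constant.

The conditional weight of $B$ is the product of $w$ over its gaps and of one factor for each earthquake, depending only on its label. At a cut, the joint weight of the two replicas has the constant $w_*^2$ in place of $w(x)w(x')$. The factor attached to any other checkpoint is symmetric in the replicas and depends only on its own cell. The revealed waits require both replicas to contain certain points and to avoid certain intervals. Consequently, exchanging $B$ and $B'$ on one side of a cut, while keeping the same cuts, preserves the joint weight.

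Cuts are frequent. Consider a union of consecutive cells in $[0,T]$, of total length $l$ and starting at $s$. The time during which $B$ is irregular there is at most
\[
R_s+\sum_{\tau\in B\cap[s,s+l]}\big(2/D+X_\tau\one\{X_\tau>D\}\big).
\]
For large $D$, Rosenthal's inequality shows that this is at most $l/8$ except with probability $O(l^{-8})$. If this bound holds for both replicas, they are simultaneously regular on a subset of the middle halves of measure at least $l/4$. The conditional probability of no cut is then at most $e^{-l/C}$. Hence any fixed subinterval of $[0,T]$ of length $l$ contains no cut with probability at most $C(1+l)^{-8}$.

\emph{Cancellation.} Let $t^-$ be the last cut before $jM$, or $0$ if there is none. Let $t^+$ be the first cut after $jM+D$, or $T$ if there is none. Exchange the replicas to the left of the first of these cuts and to the right of the second, whenever they exist. This is a measure-preserving involution. It fixes the wait $R_{jM}$ of $B$, and hence $Y_j$. It reverses the sign of the part of $U(B)-U(B')$ that comes from $\tau\notin[t^--D,t^+]$, so that part contributes zero to \eqref{eq:replica}. By \eqref{eq:xi},
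\[
\|Y_j\|_2\le C\sum_{0\le k\le T}\P\big([k,k+1)\text{ meets }[t^--D,t^+]\big)^{1/4}\le C\sum_k(1+|k-jM|)^{-2}\le C.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:mle}}
\emph{Step 1: blocks.} The complete score is a $\cG_t$-martingale. Let $U_j$ be its increment over the block $(jM,(j+1)M]$, and let $\zeta_j=\E[U_j\mid\cH^+]$. The term at time zero and the last incomplete block are bounded in $L^2$, and we ignore them.

Given $\cH^+$, the weight of a labeling factorizes over blocks, so the $U_j$ are conditionally independent. Moreover, $\zeta_j$ depends only on the catalog up to $(j+1)M$ and on the waits at the two ends of the block. Hence the $\zeta_j$ are martingale differences for the filtration generated by the catalog and the revealed waits.

\emph{Step 2: averages.} A renewal process with a density and finite mean can be coupled with its stationary version so that the two agree after a finite time \citep[Chapter~VII]{Asmussen2003}. Give the common main-shocks identical clusters. The unmatched earthquakes descend from unmatched main-shocks or from the input $b$. The expected number of such ancestors in $(t,t+1]$ is bounded and tends to zero as $t\to\infty$. Convolution with the finite measure $\sum_i(ng)^{*i}$ shows that the same holds for all unmatched earthquakes. Their contribution to the envelope therefore tends to zero in $L^1$.

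It follows that the variables $\env(t)$ are uniformly integrable. So are the $|U_j|^2$. To see this, stop the aftershock martingale when the integral of $\env$ over the block reaches a level $y$. By \eqref{eq:env}, the stopped part has a bounded fourth moment, and the rest has second moment at most $C\,\E(\int\env-y)^+$. The main-shock part has all moments.

As $j\to\infty$, the earthquakes, labels and waits of block $j$ agree in the two processes with probability tending to one. The functions $\phi$ and $\partial\phi$ differ uniformly over the block by $o_P(1)$, and $1/\phi$ is tight by \eqref{eq:low}. Thus $U_j$, its predictable variation, $\zeta_j$ and $\E[U_jU_j^\top\mid\cH^+]$ differ from their stationary analogues by $o_P(1)$. For the last two we use that they are finite weighted averages over the labelings of the block.

The stationary process is mixing, since it is a mixing renewal process with i.i.d.\ clusters attached. By the ergodic theorem and uniform integrability, there are matrices $I_c$ and $I_M$, not depending on $b$, such that in $L^1$,
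\[
\frac1T\sum_jU_jU_j^\top\to I_c,\qquad\frac1T\sum_j\zeta_j\zeta_j^\top\to I_M,\qquad\frac1T\sum_j\mathrm{Var}(U_j\mid\cH^+)\to I_c-I_M.
\]
Here $I_c$ is also the limit of the predictable variation of $U$ divided by $T$. The Lindeberg conditions follow from uniform integrability.

\emph{Step 3: complete data.} The martingale central limit theorem gives $U/\sqrt T\Rightarrow N(0,I_c)$. The aftershock part of $-\partial^2\ell_T^c$ is the predictable variation of the aftershock score plus a martingale with variance $O(T)$. The main-shock part obeys the ordinary law of large numbers. Thus $-\partial^2\ell^c_T/T\to I_c$ in probability. Since $\max_im_i=O_P(\log T)$, the bounds of Section~\ref{sec:model} give $\sup_\Theta|\partial^3\ell^c_T|=O_P(T\log^3T)$. The complete-data likelihood ratio therefore satisfies
\[
\log Z^c_T(u)=u^\top U/\sqrt T-\tfrac12u^\top I_cu+o_P(1).
\]

\emph{Step 4: observed data.} The martingale central limit theorem \citep[Theorem~3.2]{Hall1980} gives $T^{-1/2}\sum_j\zeta_j\Rightarrow N(0,I_M)$. This convergence is mixing, which means that it persists under every probability measure absolutely continuous with respect to $\P_0$. By Lindeberg's theorem, the conditional law of $T^{-1/2}\sum_j(U_j-\zeta_j)$ given $\cH^+$ converges in probability to $N(0,I_c-I_M)$. By Lemma~\ref{lem:reveal},
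\[
\limsup_{T\to\infty}\E\Big|\Delta_T-T^{-1/2}\sum_j\zeta_j\Big|^2\le C/M.
\]
So $I_M$ has a limit $I$ as $M\to\infty$, and $\Delta_T\Rightarrow N(0,I)$, again in the mixing sense. Taking conditional characteristic functions, we also find that the law of $U/\sqrt T-\Delta_T$ given $\cH_T$ converges in probability to $N(0,I_c-I)$.

Now $Z_T(u)=\E[Z^c_T(u)\mid\cH_T]$. The variables $Z_T^c(u)$ are uniformly integrable, because they and their limit in law have mean one. Truncate $Z_T^c(u)$ at a constant, apply the conditional limit, and let the constant increase. This gives, for each $u$,
\[
Z_T(u)=\exp(u^\top\Delta_T-\tfrac12u^\top Iu)+o_P(1).
\]

\emph{Step 5: conclusion.} By Lemma~\ref{lem:dev} and \eqref{eq:good}, $\sqrt{Z_T}$ and its first three derivatives are bounded in probability on every ball. The Arzel\`a--Ascoli theorem upgrades the last display to convergence in $C^2$ on balls, and (a) follows on taking logarithms.

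If $u^\top Iu=0$ for some $u\ne0$, then $Z_T(su)\to1$ in probability for every $s$. This contradicts Lemma~\ref{lem:dev} for large $s$, so $I$ is positive definite. By \eqref{eq:rate}, $\sqrt T(\hat\theta_T-\theta_0)$ is tight, and (b) follows from (a). When $\alpha_0=1$ the same argument applies to the restricted maximizer and gives the $\chi_1^2$ limit. When $\alpha_0\neq1$, divergence follows from Lemma~\ref{lem:dev} with $r=|\alpha_0-1|\sqrt T$. \qed

\section{Catalogs with an Unobserved Past}\label{sec:past}
Suppose now that the catalog on $(0,T]$ is drawn from the stationary law $\P^*=\P^*_{\theta_0}$. Let $\tilde\theta_T$ maximize the corrected likelihood, which is \eqref{eq:lik} with $b_\theta=\bar h_\theta$. In the conditions and exponents below, $p$, $\delta$ and $\gamma$ denote the true values.

\begin{theorem}\label{th:past}
The following hold under $\P^*$.
\begin{itemize}
\item[(a)] If $p>1/2+\delta/\gamma$, then conclusions (a)--(c) of Theorem~\ref{th:mle} hold for the corrected likelihood. In particular, $\sqrt T(\tilde\theta_T-\theta_0)\Rightarrow N(0,I^{-1})$.
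\item[(b)] If $p\le1/2+\delta/\gamma$, then $\tilde\theta_T-\theta_0=O_P(T^{\delta/\gamma-p+\epsilon})$ for every $\epsilon>0$.
\item[(c)] For every $p>1$, there is an estimator $\check\vartheta_T$ of the aftershock parameters with $\check\vartheta_T-\vartheta_0=O_P(T^{-1/2})$.
\end{itemize}
\end{theorem}

We first bound the fluctuation of the input from the past. Let $\|\cdot\|$ be the norm of $L^2(\cS)$, let $\bar h=\bar h_{\theta_0}$, and put $\omega=\max(1/2,\delta/\gamma)<1$.

\begin{lemma}\label{lem:past}
For $0<\epsilon<1-\omega$ there is an integrable variable $\Xi$, determined by the process before time zero, such that
\[
\|h(t,\cdot)-\bar h(t,\cdot)\|\le\Xi\,(1+t)^{\omega-p+\epsilon},\qquad t>0.
\]
\end{lemma}
\begin{proof}
Choose $q$ with $\omega<1/q<\omega+\epsilon$. Then $1<q<2$ and $\E\kappa^q<\infty$. We use the inequality $\E\|\sum Y_i\|^q\le C\sum\E\|Y_i\|^q$ of \cite{vonBahr1965} for independent centered variables, which also holds in Hilbert spaces.

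Let $W_j$ be the total productivity of generation $j$ of a cluster, including the aftershocks that would fall outside $\cS$ and their descendants. Given $W_j$, the variable $W_{j+1}$ is compound Poisson with mean $nW_j$ and centered $q$th absolute moment at most $CW_j$. Hence $\|W_{j+1}\|_q\le n\|W_j\|_q+Cn^{j/q}$, and $W=\sum_jW_j$ has a finite $q$th moment.

Define
\[
X(s)=\sum_{-s<\tau_i\le0}\kappa(m_i)f(\cdot-s_i)-sH_{\theta_0}.
\]
Given the main-shock times, the clusters are independent. A cluster whose productivity within $(-s,0]$ is $W(s)$ contributes a term whose norm to the power $q$ is at most $CW^{q-1}W(s)$. By Campbell's formula, the sum of these bounds over clusters has mean at most $Cs\,\E W^q$.

The conditional mean of $X(s)$ is an integral of centered main-shock counts over intervals of length $s$, against an $L^2(\cS)$-valued measure of finite variation. Each such count has variance at most $C(1+s)$. Together these bounds give $\E\|X(s)\|\le C(1+s)^{1/q}$. Therefore
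\[
\Xi_0=\int_0^\infty\|X(s)\|(1+s)^{-1-\omega-\epsilon}\,\rmd s
\]
is integrable. Finally, $h(t,\cdot)-\bar h(t,\cdot)=-\int_0^\infty g'(t+s)X(s)\,\rmd s$, and $|g'(t+s)|(1+s)^{1+\omega+\epsilon}\le C(1+t)^{\omega-p+\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:past}]
Let $\mathcal P$ be the sigma-field of the labeled process on $(-\infty,0]$. Take $\P_0$ with $b=\bar h$, and extend it to $\mathcal P$ by an independent past with the stationary law. Given $\mathcal P$, the laws $\P^*$ and $\P_0$ differ only in the density of $R_0$ and in having $h$ or $\bar h$ as input. Their log-likelihood ratio $\Lambda_T$ on $\mathcal P\vee\cG_T$ is thus a finite term from $R_0$, not depending on $T$, plus an aftershock term $\Lambda_T'$.

Use $x\log(x/y)-x+y\le(x-y)^2/y$, the bound \eqref{eq:low} and Lemma~\ref{lem:past}. They give
\[
\E^*[\Lambda'_T\mid\mathcal P]\le\E^*\Big[\int_0^T\!\!\int_\cS\frac{(h-\bar h)^2}{\phi_{\theta_0}}\,\Big|\,\mathcal P\Big]\le C\,\Xi^2\,(1+\E^*[R_0^p\mid\mathcal P])\,a_T,
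\]
where $a_T=1+\int_0^T(1+t)^{2(\omega-p+\epsilon)}\rmd t$. The negative part of $\Lambda_T'$ has conditional mean at most one. Hence $\Lambda_T^+=O_P(a_T)$ under $\P^*$. For every event $E\in\mathcal P\vee\cG_T$ and every $y$,
\begin{equation}\label{eq:transfer}
\P^*(E)\le\P^*(\Lambda_T>y)+e^y\,\P_0(E).
\end{equation}

(a) Here $\omega-p<-1/2$, so $a_T$ is bounded for small $\epsilon$. Then \eqref{eq:transfer} shows that $\P^*$ is absolutely continuous with respect to $\P_0$ on $\mathcal P\vee\cG_\infty$. Convergence in probability therefore carries over to $\P^*$. So does the limit law of $\Delta_T$, since that convergence is mixing.

(b) Here $\omega=\delta/\gamma$. The proof of \eqref{eq:good} also applies under $\P^*$. Apply \eqref{eq:transfer} to the event in \eqref{eq:rate}, with $y$ a large multiple of $a_T$ and $r^2$ a large multiple of $y$. This gives $\tilde\theta_T-\theta_0=O_P(\sqrt{a_T/T})$, which is the stated rate.

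(c) Take $b=0$. Fix $K$ so large that, under every $\P^*_\theta$ with $\theta\in\Theta$, the quiet integers with $R_k\le1$ have positive lower density almost surely. This is possible by Markov's inequality and the ergodic theorem. Let $\Sigma_T(\vartheta,\vartheta')$ be the sum over quiet integers of the statistic \eqref{eq:X1}, with $\vartheta'$ in place of $\vartheta_0$. It is a function of the catalog alone.

Formula \eqref{eq:void} remains true under $\P^*$, given $\mathcal P\vee\cG_k$, once $h$ is included in the true rate $\phi^\circ_{\theta'}$. The function $h$ is almost surely bounded. Hence $\Sigma_T(\vartheta_0,\vartheta')$ is a martingale for each $\vartheta'$. Also, for large $T$ and all $\vartheta$, the conditional means of the terms of $\Sigma_T(\vartheta,\vartheta_0)$ add up to at least $\rho T|\vartheta-\vartheta_0|$, for a random $\rho>0$.

Each term is a linear function of the unit vector $(\vartheta-\vartheta')/|\vartheta-\vartheta'|$, with coefficients that have bounded derivatives of all orders in $(\vartheta,\vartheta')$. By the Sobolev bound used in Lemma~\ref{lem:dev}, the martingale part of $\Sigma_T$ is $O_P(\sqrt T)$ uniformly in $(\vartheta,\vartheta')$. As in the test-based estimators of \cite{Birge1983}, let $\check\vartheta_T$ minimize $\sup_{\vartheta'}\Sigma_T(\vartheta,\vartheta')$ to within one. Then
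\[
\rho T|\check\vartheta_T-\vartheta_0|-O_P(\sqrt T)\le\Sigma_T(\check\vartheta_T,\vartheta_0)\le1+\sup_{\vartheta'}\Sigma_T(\vartheta_0,\vartheta')=O_P(\sqrt T).\qedhere
\]
\end{proof}

For Poisson main-shocks, the bound in (b) is uniform over $\mu$ in compact intervals, with the other parameters fixed. Indeed, the constants in Lemmas~\ref{lem:mom}--\ref{lem:dev} and the bound on $\E\Xi$ are uniform by compactness, the term from $R_0$ vanishes, and the events $\{R_k\le1\}$ in \eqref{eq:good} are independent with probabilities bounded below.

\section{A Limit on Estimating the Main-shock Rate}\label{sec:lower}
Consider the temporal ETAS model with $p,c,n,\delta,\gamma$ known. Let $\P^*_{\mu,T}$ be the law of the stationary catalog on $(0,T]$, magnitudes included, when the main-shock rate is $\mu$.

\begin{theorem}\label{th:lower}
Let $\mu>0$, $0<\epsilon<\delta/\gamma$ and $0\le d_T\le T^{\delta/\gamma-p-\epsilon}$. Then
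\[
\|\P^*_{\mu,T}-\P^*_{\mu+d_T,T}\|_{\mathrm{TV}}\to0.
\]
Consequently, if $d_T>0$, every estimator $\hat\mu_T$ satisfies
\[
\liminf_{T\to\infty}\ \max_{\mu'\in\{\mu,\mu+d_T\}}\P^*_{\mu',T}\big(|\hat\mu_T-\mu'|\ge d_T/2\big)\ge\tfrac12.
\]
\end{theorem}

When $p<1/2+\delta/\gamma$, this excludes root-$T$ consistency uniformly over any neighborhood of $\mu$. Together with Theorem~\ref{th:past}(b), it identifies the minimax rate in that region as $T^{-(p-\delta/\gamma)+o(1)}$.

The proof plants a few large earthquakes before time zero and adjusts their productivities to cancel the change in $\mu$. Each adjustment produces random aftershocks of its own, whose effect is canceled at the next, shorter, time scale. We need the following property of the resolvent $\psi=\sum_{j\ge0}n^jg^{*(j+1)}$, which we set to zero on $(-\infty,0)$.

\begin{lemma}\label{lem:res}
The function $\psi$ is bounded and smooth on $(0,\infty)$, and $\psi^{(i)}(t)\sim(1-n)^{-2}g^{(i)}(t)$ as $t\to\infty$ for every $i\ge0$.
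\end{lemma}
\begin{proof}
Clearly $\psi\le g(0)/(1-n)$. Since $g$ is completely monotone, its Laplace transform $\hat g$ is a Stieltjes function. A nonzero function is Stieltjes if and only if its reciprocal is a complete Bernstein function \citep[Theorem~7.3]{Schilling2012}. Thus $1/\hat g$ is complete Bernstein with value $1$ at zero, and so $1/\hat\psi=1/\hat g-n$ is complete Bernstein as well. Hence $\hat\psi$ is Stieltjes and $\psi$ is completely monotone.

The tail formula for geometric sums of subexponential variables \citep{Embrechts1979} gives $\int_t^\infty\psi\sim(1-n)^{-2}\bar G(t)$. Repeated use of the monotone density theorem \citep[Theorem~1.7.2]{Bingham1987} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Put $a=\gamma/\delta$ and $d=d_T$, and use the productivity as the mark of an earthquake. Choose, in this order, $q\in(1,\min(2,a))$, an integer $r\ge1$ with $q^{-r}<p-1$, a number $\rho>0$ with $pr\rho<\epsilon/2$, and an integer $k\ge2/\rho$. For $0\le l\le r$ define
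\[
T_l=T^{1+(r-l)\rho},\qquad B_l=\big(T^{1/a-\epsilon/2}\big)^{q^{-l}},\qquad K=T^{1/a}/\log T.
\]
Then $dT_0^p\le B_0$ and $1\le B_l\le T$. Let $I_l=(-T_l,-T_{l+1}]$ for $l<r$, and let $I_r=(-T,T]$. We take $T$ so large that $T_{l+1}\le T_l/4$.

\emph{Step 1: the coupling.} We construct two processes $N$ and $N'$. Both contain the same marked Poisson process $\Pi_0$ of main-shocks, of rate $\mu$.

For each $l<r$ and $1\le j\le k$, both also contain a planted main-shock at time $-u_{lj}\in I_l$, where $u_{lj}/T_l$ is uniform on
\[
\Big[\frac12+\frac{2j-1}{4k},\ \frac12+\frac{2j}{4k}\Big].
\]
Its productivity is $x_{lj}+z_{lj}^-$ in $N$ and $x_{lj}+z_{lj}^+$ in $N'$, where $x_{lj}$ is uniform on $[K,2K]$ and $z^\pm$ are the positive and negative parts of $z$. The $u_{lj}$ and $x_{lj}$ are independent of each other and of the driving Poisson measures, and we include them in the initial sigma-field. The adjustments $z_{lj}$ are chosen in Step~2.

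The remaining earthquakes are obtained by thinning one common marked Poisson measure $\Pi$ \citep{Bremaud1996}. Their intensities are $\phi(t)$ in $N$ and $d+\phi'(t)$ in $N'$, where $\phi$ and $\phi'$ are the aftershock rates generated by all earlier earthquakes of the respective process. Before $-T_0$ we use the stationary solutions, for which $N\le N'$.

Let $D=d+\phi'-\phi$. Among the thinned earthquakes, those that belong to only one process occur at rate $|D(t)|$. Give each of them the weight $\pm\kappa$, with the plus sign for $N'$, and subtract $nD(t)\,\rmd t$. This defines a martingale measure $\mathsf M$, and
\[
D(t)=d+\sum_{l,j}z_{lj}\,g(t+u_{lj})+n(g*D)(t)+(g*\mathsf M)(t),
\]
with $g=0$ on $(-\infty,0)$. For $t\le-T_0$ we have $\E|D(t)|=d/(1-n)$. The $z_{lj}$ will be integrable, so $\E|D|$ is bounded on $(-\infty,T]$ for each fixed $T$, and the equation can be iterated. For $t\in I_l$ this gives
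\begin{equation}\label{eq:D}
D=m_l+\psi*(\one_{I_l}\mathsf M),\qquad m_l=\sum_{i\le l}(a_i+c_i),
\end{equation}
where
\begin{align*}
a_0(t)&=\frac d{1-n}+\int_{(-\infty,-T_0]}\psi(t-u)\,\mathsf M(\rmd u),\\
a_l(t)&=\int_{I_{l-1}}\psi(t-u)\,\mathsf M(\rmd u),\quad l\ge1,\\
c_l(t)&=\sum_{j=1}^kz_{lj}\,\psi(t+u_{lj}),\quad l<r,\qquad c_r=0.
\end{align*}

Since $\psi-ng*\psi=g$, equation \eqref{eq:D} can be rewritten on $I_l$ as
\[
D=m_l-ng*(\one_{I_l}m_l)+g*\big(\one_{I_l}(\mathsf M+nD\,\rmd t)\big).
\]
The last term has absolute mean at most $ng*(\one_{I_l}\E|D|)$. Solving the resulting renewal inequality, we obtain on $I_l$
\begin{equation}\label{eq:local}
\E|D|\le e_l+2n\,\psi*e_l,\qquad e_l=\one_{I_l}\E|m_l|.
\end{equation}

\emph{Step 2: the adjustments.} For $l<r$, choose $z_{l1},\dots,z_{lk}$ so that
\begin{equation}\label{eq:match}
(a_l+c_l)^{(i)}(0)=0,\qquad 0\le i<k.
\end{equation}
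The function $a_l$ is determined by time $-T_l$, so this choice is adapted. It does not involve the marks $x_{l'j}$ with $l'\ge l$.

By Lemma~\ref{lem:res}, the matrix with entries $T_l^{p+i}\psi^{(i)}(u_{lj})$ differs by $o(1)$, uniformly, from the matrix with entries $C_i(T_l/u_{lj})^{p+i}$, for nonzero constants $C_i$. This is a rescaled Vandermonde matrix with separated nodes in $[1,2]$. For large $T$, therefore, \eqref{eq:match} has a unique solution, and
\begin{equation}\label{eq:z}
|z_{lj}|\le C\sum_{i<k}T_l^{p+i}|a_l^{(i)}(0)|.
\end{equation}

\emph{Step 3: the discrepancy shrinks.} We prove by induction on $l$ that
\begin{align}
\E|a_l(t)|&\le CB_l(1+t+T_l)^{-p},&&-T_l<t\le T,\label{eq:a1}\\
\E|a_l^{(i)}(t)|&\le CB_lT_l^{-p-i},&&|t|\le T_l/2,\ 0\le i\le k,\label{eq:a2}\\
\E\int_{I_l}|D|&\le CB_l.\label{eq:a3}
\end{align}
For $l=0$, the bounds \eqref{eq:a1} and \eqref{eq:a2} follow from Lemma~\ref{lem:res}, the bound $\E|\mathsf M|(\rmd u)\le Cd\,\rmd u$ on $(-\infty,-T_0]$, and $d\le B_0T_0^{-p}$. For $l\ge1$, the Burkholder--Davis--Gundy inequality with $q\le2$ gives
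\[
\E|a_l^{(i)}(t)|^q\le C\,\E\kappa^q\int_{I_{l-1}}|\psi^{(i)}(t-u)|^q\,\E|D(u)|\,\rmd u.
\]
Since $B_l=B_{l-1}^{1/q}$, the bound \eqref{eq:a3} at stage $l-1$ yields \eqref{eq:a1} and \eqref{eq:a2} at stage $l$.

For $l<r$, \eqref{eq:z} and \eqref{eq:a2} give $\E|z_{lj}|\le CB_l$, and hence $\int\E|c_l|\le CB_l$. By \eqref{eq:match} and Taylor's formula, for $|t|\le T_{l+1}$,
\[
\E|a_l(t)+c_l(t)|\le CB_lT_l^{-p}(T_{l+1}/T_l)^k\le CB_lT_l^{-p}T^{-2}.
\]
The integral of the left side over $(-T_{l+1},T]$ is therefore at most $C/T$. So all earlier stages together contribute at most $C/T$ to $\int e_l$, while stage $l$ contributes at most $CB_l$. Now \eqref{eq:local} gives \eqref{eq:a3}, which completes the induction.

At the last stage, $e_r(t)$ is at most $CB_r(1+t+T)^{-p}$ plus a function with integral at most $C/T$. The convolution of $\psi$ with $(1+\cdot)^{-p}$ is $O((1+\cdot)^{-p})$. Hence \eqref{eq:local} gives
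\[
\E\int_0^T|D|\le C(B_rT^{1-p}+T^{-1})\to0,
\]
because $B_r\le T^{q^{-r}}$ and $q^{-r}<p-1$. Thus $N$ and $N'$ produce the same catalog on $(0,T]$ with probability tending to one.

\emph{Step 4: the planted earthquakes cannot be detected.} The process $N$ is a fixed measurable function of $\Pi_0$, $\Pi$ and its own planted points. Condition on $\Pi_0$, $\Pi$ and the planted times. The map $(x_{lj})\mapsto(x_{lj}+z^-_{lj})$ is a triangular shift, so it preserves Lebesgue measure. It therefore changes the uniform law on $[K,2K]^{kr}$, in total variation, by the probability of leaving that cube. On average this probability is at most
\[
\sum_{l,j}\E|z_{lj}|/K\le CT^{-\epsilon/2}\log T\to0.
\]
We may thus replace the adjusted productivities of $N$ by the $x_{lj}$.

Adding an independent point with density $\pi$ to a Poisson process with intensity $\lambda$ changes its law by at most $(\int\pi^2/\lambda)^{1/2}$ in total variation. Indeed, the likelihood ratio is the sum of $\pi/\lambda$ over the points, which has mean one and variance $\int\pi^2/\lambda$. Each planted point is uniform on a rectangle of area $T_lK/(4k)$, on which $\Pi_0$ has intensity at least $K^{-a-1}/C$. So $\int\pi^2/\lambda\le CK^a/T_l\to0$, and the $kr$ planted points can be removed altogether.

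Without them, $N$ is the stationary ETAS process with main-shock rate $\mu$. The same argument compares $N'$ with the stationary process with rate $\mu+d$. With Step~3 and the triangle inequality, this proves the total variation statement. The bound for estimators follows because the two events $\{|\hat\mu_T-\mu'|<d_T/2\}$ are disjoint.
\end{proof}

\section{Discussion}\label{sec:disc}
Theorem~\ref{th:mle} justifies the Hessian-based confidence intervals of \cite{Stindl2021} under the model as they formulated it, with no earthquakes before time zero. It also calibrates their comparison of models. If the main-shocks are Poisson, the AIC prefers a given renewal family with limiting probability $\P(\chi^2_1>2)\approx0.16$. If $\alpha_0\ne1$, it prefers the correct renewal family with probability tending to one. For a stationary catalog with $p>1/2+\delta/\gamma$, the same statements hold after adding the explicit term \eqref{eq:hbar} to the aftershock rate. When the productivity has finite variance, this covers every $p>1$.

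Parameter values below the threshold arise in practice. The gamma fit of \cite{Stindl2021} to the New Zealand catalog has $p=1.092$, $\delta=1.712$ and $A=0.222$. With the conventional value $\gamma=\log10$, these give $n\approx0.87$ and $1/2+\delta/\gamma\approx1.24$. In a temporal ETAS model with these values, the minimax error for the main-shock rate is about $T^{-0.35}$. Confidence intervals of width $O(T^{-1/2})$ cannot then be uniformly valid, however they are constructed.

The results have limits. They assume a bounded region, a known spatial density $\nu$, and a compact subcritical parameter set. The lower bound relies on an unbounded Gutenberg--Richter law and on a past about which nothing is recorded. It is proved for the temporal model with Poisson main-shocks. Spatial structure or a shape $\alpha\ne1$ may help to separate main-shocks from the aftershocks of ancient earthquakes, and we do not know the optimal rate for the renewal parameters in those cases when $p\le1/2+\delta/\gamma$. The factor $T^{o(1)}$ in the minimax rate also remains to be determined.

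\end{document}
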